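\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algorithmicx, algpseudocode}
\usepackage{hyperref}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\fnorm}[1]{\norm{#1}_F^2}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\subb}[1]{_{(#1)}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\opt}{\mathrm{OPT}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Low Rank Approximation with Outliers by Iterative Volume Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
In principal component analysis (PCA) with outliers, one may discard $m$ columns of a $d \times n$ matrix before approximating the rest by a matrix of rank $k$. Bhaskara and Kumar gave an efficient algorithm that comes within a factor $1+\eps$ of the optimal squared error by discarding $(1+\del)m$ columns and projecting onto the span of $O\big(\frac{k}{\eps^6}(\log \frac nm + \frac1\del)\big)$ columns. We give a short, self-contained proof of their theorem, which also lowers the number of spanning columns to $\lceil 6k/(\eps\del) \rceil$. The algorithm draws disjoint blocks of columns by volume sampling and returns the best one. The analysis only has to look at the first block that contains many inliers.
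\end{abstract}

\section{Introduction}
The singular value decomposition finds the subspace of a given dimension that best fits the columns of a matrix. It is sensitive to corrupted data, since one long column can pull the subspace in any direction. A natural remedy is to let the algorithm ignore a bounded number of columns, and the difficulty then lies in deciding which ones.

\paragraph{PCA with outliers.} The input is a matrix $A \in \R^{d \times n}$ and integers $k \ge 1$ and $0 \le m \le n$. Declaring some of the columns to be \emph{outliers} and the others to be \emph{inliers} gives a decomposition $A = B + N$, where $B$ is $A$ with the outliers replaced by zero. Writing $B_k$ for a best rank-$k$ approximation of $B$, the problem is to
\[ \text{minimize }~ \fnorm{B - B_k} \quad \text{over all choices of at most $m$ outliers.} \]
We are interested in \emph{bi-criteria} algorithms, which may exceed both the dimension $k$ and the budget $m$ by a controlled amount.

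\subsection{Background and related work}
Hardt and Moitra~\cite{HM} showed that even when the inliers lie exactly in a subspace, finding it is hard under the small set expansion conjecture. Bhaskara and Kumar~\cite{BK} used this reduction to argue that bi-criteria guarantees are necessary. Their main result~\cite[Theorem~2]{BK} is an efficient algorithm that discards at most $(1+\del)m$ columns and approximates the rest, with error at most $1+\eps$ times the optimum, in the span of
\begin{equation}\label{eq:bk}
O\left( \frac{k}{\eps^6} \left( \log (n/m) + \frac{2}{\del} \right) \right)
\end{equation}
columns of $A$. This is the theorem we reprove, and theirs is the only earlier proof of it that we know. Deshpande and Pratap~\cite{DP1, DP2} obtain column-based guarantees without discarding extra points, but they assume that the inliers account for a given fraction of the error of the optimal subspace on the whole input. For the parameterized complexity of the problem, see~\cite{DFPS}.

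\paragraph{Volume sampling.} Deshpande, Rademacher, Vempala and Wang~\cite{DRVW} proposed choosing a set of columns with probability proportional to its squared volume. Deshpande and Rademacher~\cite{DR} showed how to do so in polynomial time. Guruswami and Sinop~\cite{GS} found the tight error bound for samples of more than $k$ columns, in the absence of outliers. We also use the standard fact that determinantal distributions remain determinantal when elements are conditioned to be in or out of the sample (see~\cite{KT}).

\paragraph{Peeling and filtering.} Repeatedly extracting a summary of a point set and deleting it is the \emph{peeling} method, which Agarwal, Har-Peled and Yu~\cite{AHY} used for shape fitting with outliers. Charging deleted inliers to the outliers deleted with them is familiar from \emph{filtering} in robust statistics~\cite{DKKLMS}. Our contribution is to combine these ideas with volume sampling.

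\subsection{Our results}
Throughout, $\eps, \del \in (0,1]$, and $A = B+N$ is a fixed optimal decomposition, unknown to the algorithm.

\begin{theorem}\label{thm:main}
Given $A, k, m, \eps, \del$ and $\eta \in (0,1)$, a randomized algorithm finds a decomposition $A = B' + N'$ into inliers and outliers, and a subspace $V$, such that: (a) $N'$ has at most $(1+\del)m$ non-zero columns, (b) with probability at least $1-\eta$,
\[ \fnorm{\Pi_V^\perp B'} \le (1+\eps) \fnorm{B - B_k}, \]
where $\Pi_V^\perp$ projects orthogonally to $V$, and (c) $V$ is spanned by at most $\lceil 6k/(\eps\del) \rceil$ columns of $A$. The running time is polynomial in the input size, $1/\eps$ and $\log(1/\eta)$.
\end{theorem}

\paragraph{Dependence on the parameters.} The bound in (c) implies~\eqref{eq:bk} for all values of the parameters. It has no $\log(n/m)$ term, and $1/\eps^6$ becomes $1/\eps$. For constant $\del$ it is optimal up to a constant factor, because $\Omega(k/\eps)$ columns are needed already for $m=0$~\cite{GS}.

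\paragraph{Technique.} The proof in~\cite{BK} takes the Guruswami--Sinop bound as a black box. Adapting an argument of Chierichetti et al.~\cite{CGKLPW}, it deduces that a uniform sample has some chance of approximating a small fraction of the columns well. A concentration bound lets this be applied to the inliers of smallest error, and the algorithm recurses on the columns not yet covered. The errors of the different levels are then charged to geometrically shrinking groups of inliers, and the varying sample sizes are summed.

In our proof the output is a single sample, so neither errors nor dimensions accumulate. The main observation is that once we condition on the outliers in a volume sample, its remaining columns form a volume sample of the projected inliers. The outlier-free bound therefore applies directly to samples with enough inliers, and samples with few inliers are cheap to delete. We prove the outlier-free bound as well, in a few lines, so the argument relies only on textbook linear algebra and Markov's inequality.

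\paragraph{Open problems.} We do not know whether $O(k/\eps + k/\del)$ columns suffice for an efficient algorithm. It would also be useful to know whether the cheaper method of adaptive sampling (see~\cite{Epperly} for a recent analysis) can replace volume sampling with no loss.

\section{Notation and preliminaries}
Let $\cI$ and $\cO$ be the index sets of the optimal inliers and outliers, so that $|\cO| \le m$. For a matrix $M$, let $M\subb{T}$ consist of the columns with indices in $T$; columns keep their original indices. Let $\Pi_M^\perp$ be the projection onto the orthogonal complement of the column span of $M$. For $S \subseteq [n]$, we abbreviate $\Pi^\perp_{A\subb{S}}$ to $\Pi_S^\perp$.

If $\lambda_1 \ge \lambda_2 \ge \dots \ge 0$ are the eigenvalues of $M^\top M$, then
\[ \err_k(M) := \fnorm{M - M_k} = \sum_{i>k} \lambda_i. \]
Deleting columns of $M$, or applying an orthogonal projection to them, cannot increase $\err_k(M)$, as one sees by doing the same to $M_k$. We put $\opt = \fnorm{B-B_k} = \err_k(A\subb{\cI})$.

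\paragraph{Volumes.} The squared volume of the columns of $X$ is $D(X) = \det(X^\top X)$, taken to be $1$ if there are no columns. We need two identities. The first is the ``base times height'' formula
\begin{equation}\label{eq:base}
D([X~~Y]) = D(X) \cdot D(\Pi_X^\perp Y).
\end{equation}
Indeed, replacing $Y$ by $\Pi_X^\perp Y$ subtracts combinations of the columns of $X$ from those of $Y$. This preserves the Gram determinant and makes the Gram matrix block diagonal. The second is
\begin{equation}\label{eq:sym}
\sum_{|T| = r} D(M\subb{T}) \;=\; \sum_{|J| = r} \, \prod_{j \in J} \lambda_j \;=:\; e_r(M),
\end{equation}
which holds because both sums are the coefficient of $x^r$ in $\det(\mathrm{Id} + x M^\top M)$.

For $r \le \rank(M)$, a \emph{volume sample} of size $r$ from $M$ is a set $T$ of $r$ column indices, drawn with probability $D(M\subb{T})/e_r(M)$. It can be drawn in polynomial time~\cite{DR}; Appendix~\ref{sec:sampler} recalls how this follows from the two identities.

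\section{Iterative volume sampling}
We first bound the error of one volume sample when there are no outliers. Section~\ref{sec:outliers} then gives the algorithm and reduces its analysis to that case.

\subsection{Sampling without outliers}

\begin{lemma}[Guruswami, Sinop~\cite{GS}]\label{lem:clean}
Let $k \le r \le \rank(M)$, and let $T$ be a volume sample of size $r$ from $M$. Then
\[ \E\, \fnorm{\Pi^\perp_{M\subb{T}} M} \le \frac{r+1}{r+1-k} \, \err_k(M). \]
\end{lemma}

\paragraph{Note.} The proof in~\cite{GS} uses Schur-concavity and majorization. It is enough to compare monomials, as was done for $r=k$ in~\cite{DRVW}.

\begin{proof}
By~\eqref{eq:base}, applied with $Y$ equal to each column outside $T$ in turn,
\[ D(M\subb{T}) \cdot \fnorm{\Pi^\perp_{M\subb{T}} M} = \sum_{i \notin T} D(M\subb{T \cup \{i\}}). \]
When we sum over all $T$ of size $r$, each set of size $r+1$ appears $r+1$ times on the right. Hence the expectation equals $(r+1)\, e_{r+1}(M)/e_r(M)$.

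Now expand the product $e_r(M) \cdot \sum_{i>k} \lambda_i$ into monomials in the eigenvalues. For a set $J$ of size $r+1$, the monomial $\prod_{j \in J} \lambda_j$ appears once for every $i \in J$ with $i>k$, and so at least $r+1-k$ times. All the terms are non-negative, and therefore
\[ (r+1-k)\, e_{r+1}(M) \le e_r(M) \cdot \err_k(M). \qedhere \]
\end{proof}

\subsection{Incorporating outliers}\label{sec:outliers}
Set $t = 3k/\eps$ and $s = \lceil 2t/\del \rceil = \lceil 6k/(\eps\del) \rceil$. We measure the quality of a set $S \subseteq [n]$ by
\[ \cost(S) = \min \left\{ \fnorm{\Pi_S^\perp A\subb{K}} ~:~ K \subseteq [n],~ n - |K| \le (1+\del) m \right\}. \]
To compute it, sort all $n$ columns by their distance to the span of $A\subb{S}$, and drop as many of the farthest ones as the budget allows. Algorithm~\ref{alg:main} produces disjoint sets $S_1, S_2, \dots$, which we call \emph{blocks}, and returns the cheapest.

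\begin{algorithm}[!h]
\caption{Iterative volume sampling}
\label{alg:main}
{\bf Input:} Matrix $A \in \R^{d \times n}$ and parameters $k, m, \eps, \del$.\\
{\bf Output:} A set of at most $s = \lceil 6k/(\eps\del) \rceil$ column indices.

\begin{algorithmic}[1]
\State Set $C_1 = [n]$ and $j = 1$.
\While{$\rank(A\subb{C_j}) \ge s$}
  \State Draw a volume sample $S_j$ of size $s$ from $A\subb{C_j}$.
  \State Set $C_{j+1} = C_j \setminus S_j$ and $j \leftarrow j+1$.
\EndWhile
\State Let the last block $S_j \subseteq C_j$ index a (possibly empty) basis for the column span of $A\subb{C_j}$.
\State \Return a block of least cost among $S_1, \dots, S_j$.
\end{algorithmic}
\end{algorithm}

\paragraph{Proof outline.} Consider the first block with at least $t$ inliers. In expectation it approximates the surviving inliers well, whichever outliers it contains (Lemma~\ref{lem:cond}). The blocks before it consist mostly of outliers, so at most $\del m$ inliers have been deleted (Lemma~\ref{lem:first}).

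\begin{lemma}\label{lem:cond}
Let $C \subseteq [n]$ satisfy $\rank(A\subb{C}) \ge s$, and let $S$ be a volume sample of size $s$ from $A\subb{C}$. For every set $F$ with $\Pr[S \cap \cO = F] > 0$ and $s - |F| \ge t$,
\[ \E \left[ \fnorm{\Pi_S^\perp A\subb{C \cap \cI}} ~\middle|~ S \cap \cO = F \right] \le (1+\eps/2)\, \opt. \]
\end{lemma}
\begin{proof}
Let $r = s - |F|$ and $M = \Pi_F^\perp A\subb{C \cap \cI}$. This matrix is obtained from $A\subb{\cI}$ by deleting columns and projecting, so $\err_k(M) \le \opt$.

Under the conditioning, $S = F \cup T$, where $T$ is an $r$-element subset of $C \cap \cI$. By~\eqref{eq:base}, the probability of each such $T$ is proportional to
\[ D(A\subb{F \cup T}) = D(A\subb{F}) \cdot D(M\subb{T}). \]
Some of these numbers are positive, and the first factor does not depend on $T$. Thus $\rank(M) \ge r$, and $T$ is a volume sample of size $r$ from $M$.

The span of $A\subb{S}$ is the orthogonal sum of the spans of $A\subb{F}$ and $M\subb{T}$, so $\Pi_S^\perp A\subb{C \cap \cI} = \Pi^\perp_{M\subb{T}} M$. Lemma~\ref{lem:clean} now bounds the conditional expectation by $\big(1 + \frac{k}{r+1-k}\big) \opt$. Finally, $r+1-k \ge 3k/\eps - k \ge 2k/\eps$.
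\end{proof}

\begin{lemma}\label{lem:first}
The block returned by Algorithm~\ref{alg:main} has expected cost at most $(1+\eps/2)\, \opt$.
\end{lemma}
\begin{proof}
Call a block \emph{good} if it contains at least $t$ inliers or is the last block. Let $S_\tau$ be the first good block.

Each earlier block has fewer than $t$ inliers, and hence more than $s - t \ge t/\del$ outliers. So it has at most $\del$ times as many inliers as outliers. The blocks are disjoint and $|\cO| \le m$, so $S_1, \dots, S_{\tau-1}$ contain at most $\del m$ inliers in total. Thus $C_\tau \cap \cI$ omits at most $(1+\del)m$ elements of $[n]$, and the cost of the returned block is at most
\[ \cost(S_\tau) \le Z := \fnorm{\Pi_{S_\tau}^\perp A\subb{C_\tau \cap \cI}}. \]

To bound $\E Z$, condition on $\tau = j$, on the blocks $S_1, \dots, S_{j-1}$, and on $F = S_j \cap \cO$. This fixes $C_j$. If $\rank(A\subb{C_j}) < s$, then $S_j$ is the last block and $Z=0$. Otherwise, given the earlier blocks, $S_j$ is a volume sample from $A\subb{C_j}$, and the event $\tau = j$ says exactly that $s - |F| \ge t$. That event is determined by $F$, so it adds no further conditioning, and Lemma~\ref{lem:cond} applies. In both cases the conditional expectation of $Z$ is at most $(1+\eps/2)\,\opt$. Averaging gives the lemma.
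\end{proof}

It remains to amplify the success probability.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\opt = 0$, then by Lemma~\ref{lem:first} the returned block has cost $0$ with probability one. Otherwise, by Markov's inequality, its cost exceeds $(1+\eps)\opt$ with probability at most
\[ \frac{1+\eps/2}{1+\eps} \le 1 - \frac{\eps}{4}. \]
Run the algorithm $\lceil (4/\eps) \ln (1/\eta) \rceil$ times independently, and let $S$ be the cheapest output. Then $\cost(S) \le (1+\eps)\opt$ with probability at least $1-\eta$.

Let $V$ be the span of $A\subb{S}$, and let $K$ attain the minimum in the definition of $\cost(S)$. Let $B'$ be $A$ with the columns outside $K$ replaced by zero, and let $N' = A - B'$. Then (a) holds by the constraint on $K$, (b) holds because $\fnorm{\Pi_V^\perp B'} = \cost(S)$, and (c) holds because $|S| \le s$. Each run produces at most $n/s + 1$ blocks, and each block is found and evaluated in polynomial time.
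\end{proof}

\appendix
\section{Drawing a volume sample}\label{sec:sampler}
For completeness, here is an unoptimized version of the samplers in~\cite{DR, GS}. Suppose that $\rank(A\subb{C}) \ge s$. For disjoint $F, R \subseteq C$ with $|F| \le s$, let $W(F,R)$ be the sum of $D(A\subb{S})$ over all $s$-element sets $S$ with $F \subseteq S \subseteq F \cup R$. By~\eqref{eq:base} and~\eqref{eq:sym},
\[ W(F,R) = D(A\subb{F}) \cdot e_{s-|F|}\big(\Pi_F^\perp A\subb{R}\big). \]
This is a determinant times, up to sign, a coefficient of a characteristic polynomial. It can be computed in polynomial time, exactly so for rational input.

Start with $F = \emptyset$ and $R = C$. While $|F| < s$, take the smallest $i \in R$, add it to $F$ with probability $W(F \cup \{i\}, R \setminus \{i\})/W(F,R)$, and in either case remove it from $R$. Since
\[ W(F,R) = W(F \cup \{i\}, R \setminus \{i\}) + W(F, R \setminus \{i\}), \]
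each step has probability equal to the new value of $W$ divided by the old one. In particular $W$ stays positive, so $R$ is non-empty whenever $|F|<s$. The probabilities telescope, and the procedure ends at $F=S$ with probability $D(A\subb{S})/W(\emptyset, C)$, as required.

\end{document}
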